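\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Spectral curves on a rectangle]
{Spectral Curves on a Rectangle for Semisimple Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiong and Zhou proved that the ancestor correlators at any semisimple
point of a conformal Frobenius manifold are computed by topological
recursion on a simply connected spectral curve. We give a short proof
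which uses no periods and treats tame and non-tame points together.
The curve is a rectangle, $x$ is an elementary entire function, and $y$
and $B$ are given by Cauchy integrals over a half circle. The argument
applies to every symplectic $R$-matrix of at most factorial growth.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A semisimple conformal Frobenius manifold \cite{Dub} determines
invariants in all genera. Givental's formula \cite{Giv1,Giv2} builds
the ancestor correlators at a semisimple point from the unit vector and
a formal series $R(z)$. By Teleman's theorem \cite{Tel}, these are the
correlators of any homogeneous cohomological field theory with flat unit
having the given genus-zero part.

The same numbers arise from the topological recursion of Eynard and
Orantin \cite{EO}, whose input is a spectral curve $(\Sigma,x,y,B)$.
Dunin-Barkowski, Orantin, Shadrin and Spitz (DOSS) \cite{DOSS} showed
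which Taylor coefficients of $y$ and $B$ at the critical points of $x$
produce a given ancestor theory. Their curve is a disjoint union of
germs, and one would like to replace it by a connected surface. Global
curves were obtained by Milanov for simple singularities \cite{Mil15},
and from Dubrovin's superpotential, under further hypotheses, in
\cite{DNOPS}.

Xiong and Zhou \cite{XZ} recently obtained a connected curve in general.
Their proof glues a surface from slit discs and corridors, and
uniformizes it. It realizes the local data by periods of the second
structure equation and by a bidifferential quadratic in these periods,
whose poles and coefficients have to be computed. It then globalizes
the data by singular integrals along slits ending at the critical
values, using the Sokhotski--Plemelj formula and an analysis at the
endpoints. Coincident canonical values require a separate argument.

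\medskip
\noindent\textit{Main results.}
We give a shorter proof of their main theorem
\cite[Theorem~1.1]{XZ}. The notation is recalled in
Section~\ref{sec:background}.

\begin{theorem}[Xiong--Zhou]\label{thm:main}
Let $v$ be any semisimple point of an $N$-dimensional conformal
Frobenius manifold with flat unit, with canonical values
$u_1,\dots,u_N$. There is a spectral curve $(\Sigma,x,y,B)$ on a simply
connected domain $\Sigma\subset\C$ with the following properties. The
critical points of $x$ are $N$ distinct simple points $a_i$, at which
$x(a_i)=u_i$ and $dy(a_i)\ne0$. The only pole of $B$ is the normalized
double pole on the diagonal. For $n\ge1$ and $2g-2+n>0$,
\begin{equation}\label{eq:main}
 \omega_{g,n}(p_1,\dots,p_n)
 =\sum_{i_1,\dots,i_n=1}^N\ \sum_{k_1,\dots,k_n\ge0}
 \Bigl\langle\prod_{r=1}^n\bar\tau_{k_r}(f_{i_r})\Bigr\rangle^R_{g,n;v}
 \prod_{r=1}^nW^{i_r}_{k_r}(p_r),
\end{equation}
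where the one-forms $W=R\Xi$ are obtained from $B$ and $R$ by
\eqref{eq:forms}.
\end{theorem}

In our proof $\Sigma$ is a thin rectangle around the segment
$[2\pi,2\pi N]$, and
\begin{equation}\label{eq:x}
 x=P(\xi)+L(e^{\xi}-1),\qquad \xi(p)=1+\ii p-e^{\ii p},
\end{equation}
where $P$ is an interpolation polynomial and $L$ is a large constant.
The key observation is that, for an odd holomorphic function $f$, the
integral
\[
 \frac1{\pi\ii}\int_\gamma\frac{f(\lambda)\,d\lambda}{\lambda-\zeta}
\]
over the lower half $\gamma$ of a small circle about $0$ has odd part
$f(\zeta)$ near $\zeta=0$, and is holomorphic on all of
$\C\setminus\gamma$. Both facts are immediate, because the contour stays
away from the critical point. The function $\xi$ supplies, for each
critical point, a local coordinate $\zeta$ which extends to $\Sigma$,
avoids $\gamma$, and is even at the other critical points.

The Frobenius manifold is needed only for a bound on the coefficients of
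$R$, which can be read off from their recursion. We therefore obtain the
following statement as well.

\begin{theorem}\label{thm:general}
Let $u\in\C^N$ and $h\in(\C^*)^N$, and let
$R(z)=\Id+\sum_{k\ge1}R_kz^k$ be a formal series of $N\times N$ matrices
with $R(z)R(-z)^T=\Id$. A spectral curve with critical values $u_i$
satisfying the DOSS conditions \eqref{eq:DOSS} for $(R,h)$ exists if and
only if, for some $C>0$,
\begin{equation}\label{eq:growth}
 \|R_k\|\le C^k\,k!\qquad(k\ge0).
\end{equation}
In that case $\Sigma$ can be taken to be a rectangle, with $x$ of the
form \eqref{eq:x} and $y$ holomorphic.
\end{theorem}

We keep three ideas from \cite{XZ}: to prescribe odd parts by Cauchy
integrals, to obtain $B$ as a holomorphic correction of the standard
kernel, and to produce coincident critical values by composing with an
interpolating function. The contour, the surface and the elimination of
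periods are what is different here. The ingredients themselves are
classical. Splitting a function by cutting a Cauchy contour goes back to
Cousin \cite{Cou}. Up to affine changes, $\xi$ is the $x$-function of
the Lambert curve \cite{BM} in a logarithmic coordinate. The bound
\eqref{eq:growth} is the usual Gevrey estimate at an irregular
singularity, and our handling of repeated canonical values follows
Teleman's solution of the recursion for $R$ \cite[Section~8]{Tel}.

Section~\ref{sec:background} sets up notation and states the DOSS
correspondence, which we use in the same form as \cite{XZ}.
Section~\ref{sec:construction} contains the whole proof of both
theorems, and Section~\ref{sec:conclusions} comments on its scope.
Since conventions for the DOSS correspondence vary,
Appendix~\ref{app:DOSS} verifies it in our normalization. A reader who
knows that result can skip the appendix.

\section{Background: ancestor correlators and topological recursion}
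\label{sec:background}

This section contains only definitions and known results. The
conventions agree with those of \cite{XZ}. We put $(-1)!!=1$ and write
$\|\cdot\|$ for the Euclidean operator norm.

\subsection{The \texorpdfstring{$R$}{R}-matrix at a semisimple point}

Let $v$ be a semisimple point of a conformal Frobenius manifold with
metric $\eta$, flat unit $e$, Euler field $E$ and charge $d$. Rescaling
the primitive idempotents at $v$ gives an $\eta$-orthonormal basis
$f_1,\dots,f_N$, in which $e=\sum_ih_if_i$ with all $h_i\ne0$. In this
basis, multiplication by $E$ has the matrix
$U=\operatorname{diag}(u_1,\dots,u_N)$. Let $\Theta$ be the matrix of
$\nabla E-(1-d/2)\Id$. The point is called \emph{tame} if the $u_i$ are
distinct; we never assume this.

The homogeneous $R$-matrix $R(z)=\sum_{k\ge0}R_kz^k$ is defined at every
semisimple point, and its coefficients depend holomorphically on the
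point \cite{Giv1,Tel,CDG}. It satisfies
\begin{equation}\label{eq:R}
 R_0=\Id,\qquad [U,R_{k+1}]=(\Theta-k\Id)R_k,\qquad R(z)R(-z)^T=\Id.
\end{equation}

\subsection{Givental's ancestor formula}

The last identity in \eqref{eq:R} allows one to define matrices
$V_{kl}=V_{lk}^T$ by
\begin{equation}\label{eq:V}
 \sum_{k,l\ge0}V_{kl}z^kw^l=\frac{\Id-R(-z)^TR(-w)}{z+w}.
\end{equation}
Let $Z_{\mathrm{WK}}(\mathbf q)$ be the Witten--Kontsevich partition
function \cite{Wit,Kon} in the variables $q_k=t_k-\delta_{k1}$, with
genus $g$ weighted by $\hbar^{g-1}$. For
$\mathbf t=\sum t^i_kf_iz^k$, the ancestor partition function is, up to
a factor independent of $\mathbf t$,
\begin{equation}\label{eq:Givental}
 Z_{\mathrm A}(\mathbf t)
 =\Bigl[e^{\hbar\Delta}\prod_{i=1}^NZ_{\mathrm{WK}}(\mathbf q^i)
  \Bigr]_{\mathbf q=R^{-1}(\mathbf t-zh)},
 \qquad
 \Delta=\frac12\sum_{i,j,k,l}(V_{kl})_{ij}
 \frac{\partial^2}{\partial q^i_k\,\partial q^j_l}.
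\end{equation}
The correlator in \eqref{eq:main} is the derivative of
$[\hbar^{g-1}]\log Z_{\mathrm A}$ with respect to
$t^{i_1}_{k_1},\dots,t^{i_n}_{k_n}$ at $\mathbf t=0$.

\subsection{Spectral curves and the DOSS correspondence}

Let $x,y$ be meromorphic functions on a Riemann surface $\Sigma$, not
necessarily compact. Suppose that $dx$ has finitely many zeros
$a_1,\dots,a_N$, all simple, and that at each of them $y$ is holomorphic
and $dy\neq0$. Let $B$ be a symmetric bidifferential which is
holomorphic off the diagonal and differs from $ds\,ds'/(s-s')^2$ by a
holomorphic term in any local coordinate $s$. Then $(\Sigma,x,y,B)$ is
a \emph{spectral curve}.

Near $a_i$, fix a coordinate $s_i$ with $x=x(a_i)+s_i^2/2$, and let
$\sigma_i$ be the involution $s_i\mapsto-s_i$. The \emph{odd part at
$a_i$} of a function $f$ is the germ $(f-f\circ\sigma_i)/2$. Starting
from $\omega_{0,2}=B$, the recursion defines, for $2g-1+n>0$,
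\begin{equation}\label{eq:TR}
\begin{gathered}
 \omega_{g,n+1}(p_0,\dots,p_n)
 =-\sum_{i=1}^N\operatorname*{Res}_{p=a_i}
 \frac{\int_{\sigma_ip}^{p}B(p_0,\cdot)}
      {2\bigl(y(p)-y(\sigma_ip)\bigr)dx(p)}\,\Omega_i(p),\\
 \Omega_i(p)=\omega_{g-1,n+2}(p,\sigma_ip,p_1,\dots,p_n)
 +\sum\nolimits'\omega_{g_1,|I|+1}(p,p_I)\,
  \omega_{g_2,|J|+1}(\sigma_ip,p_J).
\end{gathered}
\end{equation}
The primed sum runs over $g_1+g_2=g$ and $I\sqcup J=\{1,\dots,n\}$,
omitting the terms with a factor $\omega_{0,1}$.

In the coordinates $s=s_i$ and $s'=s_j$ near $(a_i,a_j)$, write
\[
 B=\Bigl(\frac{\delta_{ij}}{(s-s')^2}
   +\sum_{k,l\ge0}B^{ij}_{kl}s^ks'^l\Bigr)ds\,ds',
 \qquad
 [B]_{ij}(s,s')=\sum_{k,l\ge0}B^{ij}_{2k,2l}s^{2k}s'^{2l}.
\]
The one-forms in \eqref{eq:main} are
\begin{equation}\label{eq:forms}
 \Xi^i_k(p)=(2k-1)!!\,[s_i^{2k}]\frac{B(s_i,p)}{ds_i},
 \qquad
 W^i_k=\sum_{l=0}^k\sum_{j=1}^N(R_l)_{ij}\,\Xi^j_{k-l}.
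\end{equation}
Finally, associate with $(R,h)$ the formal series
\begin{equation}\label{eq:series}
\begin{aligned}
 Y_i(s)&=\sum_{k\ge0}[z^k]\bigl(R(z)^{-1}h\bigr)_i\,
         \frac{s^{2k+1}}{(2k+1)!!},\\
 G_{ij}(s,s')&=\sum_{k,l\ge0}(V_{kl})_{ij}\,
         \frac{s^{2k}s'^{2l}}{(2k-1)!!\,(2l-1)!!}.
\end{aligned}
\end{equation}

\begin{theorem}[DOSS correspondence \cite{DOSS}; see also
\cite{Eyn,XZ2}]\label{thm:DOSS}
Suppose that a spectral curve satisfies
\begin{equation}\label{eq:DOSS}
 \tfrac12(y-y\circ\sigma_i)=Y_i(s_i),\qquad [B]_{ij}=G_{ij}
 \qquad(1\le i,j\le N).
\end{equation}
Then \eqref{eq:main} holds for $n\ge1$ and $2g-2+n>0$.
\end{theorem}

This theorem concerns Taylor coefficients only, and asserts nothing
about convergence or the existence of a curve. The critical values need
not be distinct, since \eqref{eq:TR} is unchanged when constants are
added to the germs of $x$ at the $a_i$.

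\section{Construction of the curve on a rectangle}
\label{sec:construction}

We first construct $\Sigma$ and $x$. We then show that the series
\eqref{eq:series} converge, and write down $y$ and $B$ satisfying
\eqref{eq:DOSS}.

\subsection{The rectangle and the function \texorpdfstring{$x$}{x}}

Let $u_1,\dots,u_N$ be any complex numbers. Put
\[
 \xi(p)=1+\ii p-e^{\ii p},\qquad a_j=2\pi j,\qquad S=[a_1,a_N].
\]
The zeros of $\xi'=\ii(1-e^{\ii p})$ are the points of $2\pi\mathbb Z$
and are simple, and $\xi(a_j)=\ii a_j$. Choose a polynomial $P$ with
$P(\ii a_j)=u_j$ for $1\le j\le N$, and a number
$L>\max_S|e^{-\xi}P'(\xi)|$. Define $x$ by \eqref{eq:x}. Then
$x(a_j)=u_j$ and
\[
 x'=\bigl(P'(\xi)+Le^{\xi}\bigr)\,\xi',
\]
where the first factor has no zero on $S$. So in a neighbourhood of $S$
the critical points of $x$ are exactly $a_1,\dots,a_N$, and they are
simple.

\begin{lemma}\label{lem:coordinates}
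There are functions $\zeta_1,\dots,\zeta_N$, holomorphic near $S$, such
that:
\begin{enumerate}[\upshape(a)]
\item $\zeta_i$ is a local coordinate at $a_i$, and
      $\zeta_i\circ\sigma_i=-\zeta_i$;
\item $\zeta_i\circ\sigma_j=\zeta_i$ near $a_j$ for $j\ne i$;
\item $\operatorname{Im}\zeta_i>0$ on $S\setminus\{a_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entire function $\xi(p)/p^2$ equals $1/2$ at $0$. For real $p\ne0$,
its imaginary part $(p-\sin p)/p^2$ is nonzero and has the sign of $p$.
Its principal square root is therefore holomorphic near $\mathbb R$, and
the imaginary part of this root also has the sign of $p$. Hence
\[
 \zeta(p)=p\sqrt{\xi(p)/p^2}
\]
has a simple zero at $0$ and positive imaginary part on
$\mathbb R\setminus\{0\}$. Set $\zeta_i(p)=\zeta(p-a_i)$. Then (c)
holds, and $\zeta_i^2=\xi-\ii a_i$. Near $a_i$, the map
$\zeta_i\mapsto-\zeta_i$ preserves $\xi$ and hence $x$, so it is
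$\sigma_i$. This gives (a). Near $a_j$ with $j\ne i$ we have
$\xi\ne\ii a_i$, so $\zeta_i$ is a holomorphic function of $\xi$. This
gives (b).
\end{proof}

For $\rho>0$, let $\gamma$ be the half circle $\rho e^{\ii\vartheta}$,
$-\pi\le\vartheta\le0$, oriented counterclockwise. By (c) and
$\zeta_i(a_i)=0$, the compact sets $\zeta_i(S)$ and $\gamma$ are
disjoint. Given $\rho$, we can thus choose $\delta>0$ so small that on
\begin{equation}\label{eq:Sigma}
 \Sigma=\{p\in\C:\ a_1-\delta<\operatorname{Re}p<a_N+\delta,\
                  |\operatorname{Im}p|<\delta\}
\end{equation}
every $\zeta_i$ is holomorphic and takes no value in $\gamma$, and $x$
has no critical points other than the $a_i$. Note that $x$ and the
$\zeta_i$ do not depend on $\rho$.

\subsection{Convergence of the local series}

\begin{lemma}\label{lem:growth}
The relations \eqref{eq:R} imply the bound \eqref{eq:growth}. For any
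$R$ as in Theorem~\ref{thm:general}, this bound implies that the series
\eqref{eq:series} converge near the origin.
\end{lemma}

\begin{proof}
In entries, the recursion in \eqref{eq:R} reads
\begin{equation}\label{eq:entries}
 (u_i-u_j)(R_{k+1})_{ij}=\sum_m\Theta_{im}(R_k)_{mj}-k(R_k)_{ij}.
\end{equation}
The case $k=0$ shows that $\Theta_{im}=0$ whenever $u_i=u_m$. Let
$k\ge1$. If $u_i\ne u_j$, then \eqref{eq:entries} with $k-1$ in place of
$k$ gives $|(R_k)_{ij}|\le ck\|R_{k-1}\|$, with $c$ independent of $k$.
If $u_i=u_j$, then \eqref{eq:entries} gives
\[
 (R_k)_{ij}=\frac1k\sum_{m:\,u_m\ne u_j}\Theta_{im}(R_k)_{mj},
\]
which involves only entries already estimated. Thus
$\|R_k\|\le Ck\|R_{k-1}\|$ for some $C$, and \eqref{eq:growth} follows.

Now assume \eqref{eq:growth}. Multiplying \eqref{eq:V} by $z+w$ gives
$V_{kl}+V_{k+1,l-1}=(-1)^{k+l}R_{k+1}^TR_l$, where $V_{k+1,-1}=0$. So
$V_{kl}$ is a signed sum of $l+1$ products $R_a^TR_b$ with $a+b=k+l+1$.
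Since $a!\,b!\le(a+b)!\le2^{a+b}a!\,b!$, we get
\[
 \|V_{kl}\|\le(l+1)\,C^{k+l+1}(k+l+1)!
           \le(2C)^{k+l+1}(k+1)!\,(l+1)!.
\]
Moreover $[z^k]R(z)^{-1}=(-1)^kR_k^T$ and $(2k-1)!!\ge k!$. Both series
therefore converge for $|s|^2,|s'|^2<1/(2C)$.
\end{proof}

\subsection{Half-circle integrals for \texorpdfstring{$y$ and $B$}{y and B}}

\begin{proposition}\label{prop:global}
Let $Y_i(s)$ be odd convergent power series. Let
$G_{ij}(s,s')=G_{ji}(s',s)$ be convergent power series, even in each
variable. On some rectangle \eqref{eq:Sigma} there are a holomorphic
function $y$ and a symmetric bidifferential $B$, with no pole except the
normalized diagonal one, which satisfy \eqref{eq:DOSS}.
\end{proposition}

\begin{proof}
Put
\[
 B_0=\frac{dp\,dp'}{(p-p')^2},\qquad
 H_{ij}(s,s')=\int_0^s\!\!\int_0^{s'}
 \bigl(G_{ij}-[B_0]_{ij}\bigr)(\alpha,\beta)\,d\beta\,d\alpha.
\]
The germs $H_{ij}(s,s')=H_{ji}(s',s)$ are odd in each variable. By
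Lemma~\ref{lem:coordinates}(a), $s_i$ is an odd function of $\zeta_i$.
We may therefore write
\[
 Y_i(s_i)=\widetilde Y_i(\zeta_i),\qquad
 H_{ij}(s_i,s_j')=\widetilde H_{ij}(\zeta_i,\zeta_j'),
\]
with $\widetilde Y_i$ and $\widetilde H_{ij}$ odd in each variable.
Choose $\rho$ so that their Taylor series all converge when the
variables have modulus less than $2\rho$. Take the corresponding
$\gamma$ and $\Sigma$, and define
\begin{align*}
 y(p)&=\sum_{i=1}^N\frac1{\pi\ii}\int_\gamma
   \frac{\widetilde Y_i(\lambda)\,d\lambda}{\lambda-\zeta_i(p)},\\
 H(p,p')&=\sum_{i,j=1}^N\frac1{(\pi\ii)^2}\int_\gamma\int_\gamma
   \frac{\widetilde H_{ij}(\lambda,\mu)\,d\lambda\,d\mu}
        {\bigl(\lambda-\zeta_i(p)\bigr)\bigl(\mu-\zeta_j(p')\bigr)},
 \qquad B=B_0+d_p\,d_{p'}H.
\end{align*}
No denominator vanishes, so $y$ is holomorphic on $\Sigma$, and $H$ is
holomorphic and symmetric on $\Sigma\times\Sigma$. Hence $B$ is
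symmetric and has the same pole as $B_0$.

By Lemma~\ref{lem:coordinates}(a) and (b), the odd part at $a_m$ of the
kernel $1/\bigl(\pi\ii(\lambda-\zeta_i)\bigr)$ is
\[
 \frac{\delta_{im}}{2\pi\ii}
 \Bigl(\frac1{\lambda-\zeta_m}-\frac1{\lambda+\zeta_m}\Bigr).
\]
If $f$ is odd and holomorphic for $|\lambda|<2\rho$, and $|\zeta|<\rho$,
then
\begin{equation}\label{eq:Cauchy}
 \frac1{2\pi\ii}\int_\gamma
 \Bigl(\frac1{\lambda-\zeta}-\frac1{\lambda+\zeta}\Bigr)
 f(\lambda)\,d\lambda
 =\frac1{2\pi\ii}\oint_{|\lambda|=\rho}
  \frac{f(\lambda)\,d\lambda}{\lambda-\zeta}
 =f(\zeta),
\end{equation}
because the substitution $\lambda\mapsto-\lambda$ turns the second term
into the integral over the upper half circle. So the odd part of $y$ at
$a_i$ is $\widetilde Y_i(\zeta_i)=Y_i(s_i)$. Applying \eqref{eq:Cauchy}
once in $\lambda$ and once in $\mu$ shows likewise that the part of $H$
near $(a_i,a_j)$ which is odd in both variables is $H_{ij}$. Therefore
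\[
 [B]_{ij}=[B_0]_{ij}+\partial_s\partial_{s'}H_{ij}=G_{ij}.\qedhere
\]
\end{proof}

\subsection{Realization of the ancestor correlators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:growth}, the series \eqref{eq:series} converge, and
$V_{kl}=V_{lk}^T$ gives $G_{ij}(s,s')=G_{ji}(s',s)$.
Proposition~\ref{prop:global} provides $(\Sigma,x,y,B)$ on a rectangle,
with the required critical points, critical values and pole, and
satisfying \eqref{eq:DOSS}. In particular $dy(a_i)=h_i\,ds_i\ne0$, so
this is a spectral curve. Theorem~\ref{thm:DOSS} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If \eqref{eq:growth} holds, the preceding proof applies without change.
Conversely, suppose that a spectral curve satisfies \eqref{eq:DOSS}.
Then $G_{ij}(s,0)=[B]_{ij}(s,0)$ converges near $0$. Since
$V_{k0}=(-1)^kR_{k+1}^T$ and $(2k-1)!!\le2^kk!$, Cauchy's estimates give
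\eqref{eq:growth}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

A rectangle is biholomorphic to the upper half-plane, and our curve
satisfies \eqref{eq:DOSS}. We have thus also proved the detailed form of
Theorem~\ref{thm:main} given in \cite[Theorem~3.6 and Appendix~A]{XZ}.
As there, the forms $W^i_k$ are defined by $W=R\Xi$, and we do not claim
that they arise from $W^i_0$ by repeated differentiation in $x$. The
further results of \cite{XZ}, on curves attached to a common period and
on modular formulas for projective spaces, describe particular curves
and are not reproved here.

Xiong and Zhou ask what remains of their construction without an Euler
field. Theorem~\ref{thm:general} answers the part of this question that
concerns existence at a fixed point: for a prescribed calibration, the
only obstruction to a connected curve satisfying \eqref{eq:DOSS} is the
growth of $R$. Whether there is a preferred curve in that generality is
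a question our argument does not address.

\appendix

\section{The DOSS correspondence in our normalization}\label{app:DOSS}

We derive Theorem~\ref{thm:DOSS} from the Virasoro constraints for
$Z_{\mathrm{WK}}$. The method is known; see \cite{Mil14,ABCO,XZ2}.

Put $F(\mathbf t)=\hbar\log Z_{\mathrm A}(R\mathbf t)=\sum_g\hbar^gF_g$
and $\partial(p)=\sum_{j,l}\Xi^j_l(p)\,\partial/\partial t^j_l$. Since
$W=R\Xi$, the right-hand side of \eqref{eq:main} is
\[
 \widetilde\omega_{g,n}
 =\partial(p_1)\cdots\partial(p_n)F_g\big|_{\mathbf t=0}.
\]
By the dimension constraint on $\psi$-integrals, this is a finite sum
and $F_0=O(\mathbf t^3)$. Set $\widetilde\omega_{0,2}=B$. It suffices to
show that the $\widetilde\omega_{g,n}$ satisfy \eqref{eq:TR}.

Fix $i$, write $s=s_i$, and put
\[
 Q=\sum_{k\ge0}\frac{q^i_k\,s^{2k}}{(2k-1)!!},\qquad
 D_0=\sum_{k\ge0}\frac{(2k+1)!!}{s^{2k+2}}
     \frac{\partial}{\partial q^i_k}.
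\]
The Virasoro constraints \cite{Wit,Kon,DVV} state that
\[
 \Bigl(Q^2+2\hbar QD_0+\hbar^2D_0^2+\frac{\hbar}{4s^2}\Bigr)
 Z_{\mathrm{WK}}(\mathbf q^i)=O(s^2).
\]
By \eqref{eq:DOSS}, conjugation by $e^{\hbar\Delta}$ replaces $Q$ with
$Q+\hbar D_1$, where
\[
 D_1=\sum_{j,k,l}(2l-1)!!\,B^{ij}_{2k,2l}\,s^{2k}
     \frac{\partial}{\partial q^j_l},
 \qquad [D_1,Q]=G_{ii}(s,s).
\]
The substitution $\mathbf q=\mathbf t-zR^{-1}h$ turns $Q$ into
$T-sY_i$, where $T=\sum_kt^i_ks^{2k}/(2k-1)!!$. With $D=D_0+D_1$ and
$b=1/(4s^2)+G_{ii}(s,s)$, the constraint becomes
$(T-sY_i+DF)^2+\hbar(D^2F+b)=O(s^2)$. As $sY_i=O(s^2)$, this says
\begin{equation}\label{eq:loop}
 2sY_i\,DF=(T+DF)^2+\hbar\,(D^2F+b)+O(s^2).
\end{equation}

Observe that $D\,ds$ and $\partial(p)T\,ds$ are the
$\sigma_i$-anti-invariant parts of $\partial(s)$ and $B(s,p)$,
respectively, and that the invariant parts are $O(s)\,ds$. Also
$B(s,-s)=-(b+O(s^2))\,ds^2$. Form $\Omega_i$ from the
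$\widetilde\omega$ as in \eqref{eq:TR}, and split it into invariant and
anti-invariant parts in each of the two arguments $p,\sigma_ip$. The
mixed terms cancel by symmetry, and the doubly invariant terms are
$O(s^2)\,ds^2$. Hence, applying $\partial(p_1)\cdots\partial(p_n)$ at
$\mathbf t=0$ to the coefficient of $\hbar^g$ in \eqref{eq:loop}, we
find
\[
 \Omega_i=-2Y_i\,dx\;\widetilde\omega_{g,n+1}(s,p_1,\dots,p_n)
          +O(s^2)\,ds^2.
\]
The kernel in \eqref{eq:TR} has denominator $4Y_i\,dx$ and a simple pole
at $s=0$, so the error term has no residue. The right-hand side of
\eqref{eq:TR} is therefore
\[
 \sum_{i=1}^N\operatorname*{Res}_{s_i=0}\
 \sum_{k\ge0}\frac{\Xi^i_k(p_0)\,s_i^{2k+1}}{(2k+1)!!}\;
 \widetilde\omega_{g,n+1}(s_i,p_1,\dots,p_n).
\]
The principal part of $\Xi^j_l$ at $a_i$ is
$\delta_{ij}(2l+1)!!\,s_i^{-2l-2}ds_i$. So this sum equals
$\widetilde\omega_{g,n+1}(p_0,\dots,p_n)$, as required.

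\end{document}
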